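\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Partitions into distinct powers of several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13, 11P81; Secondary 11A63, 28A80}
\keywords{partitions into distinct parts; complete sequences; Burr--Erd\H os--Graham--Li conjecture}

\begin{abstract}
Burr, Erd\H os, Graham and Li conjectured that every large integer is a sum of distinct high powers of the elements of a finite set $D$ whenever $\gcd(D)=1$ and $\sum_{d\in D}1/(d-1)\ge1$. The best general result required this sum to exceed $2$. For pairwise multiplicatively independent bases, we prove that it suffices that the sum exceeds the optimal constant $1$, unless $D$ contains one of four explicit triples, in which case $1.09$ suffices.
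\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $D$ of integers $\ge2$ and an integer $k_0\ge1$, we put
$$\Lambda:=\{d^j:d\in D,\ j\ge k_0\},\qquad \alpha(D):=\sum_{d\in D}\frac1{d-1},\qquad \sigma(D):=\sum_{d\in D}\frac{\log2}{\log d}.$$
The set $\Lambda$ is called \emph{complete} if every large integer has a partition into distinct parts from $\Lambda$. Completeness requires $\gcd(D)=1$ and, as Pomerance observed, $\alpha(D)\ge1$. In 1996, Burr, Erd\H os, Graham and Li \cite{BEGL} conjectured that these two conditions are sufficient for every $k_0$. This is the second question of Problem 124 in \cite{Bloom}.

A few particular cases, such as $D=\{3,4,7\}$ with $k_0=1$, are settled in \cite{BEGL}. Under condition (b) below, Bergelson and Simmons \cite{BS} proved completeness when $D$ splits into three sets each having $\alpha\ge1$ and a fourth having gcd $1$. Fan \cite{Fan}, drawing on work of Griesmer \cite{Gr}, recently reduced three to two. This is the best general result known to us, and it requires $\alpha(D)>2$.

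Let $\mathcal C$ be the \emph{class} of those $D$ for which:
\begin{itemize}
\item[(a)] $\gcd(D)=1$;
\item[(b)] no two elements of $D$ are powers of the same integer;
\item[(c)] $\alpha(D)>1$.
\end{itemize}
Let $\mathcal D$ be the \emph{subclass} in which $2\notin D$ and one of the following holds:
\begin{itemize}
\item[(d)] $\sigma(D)>2$;
\item[(e)] $3\in D$ and $\sigma(D\sm\{3\})>1$.
\end{itemize}

\begin{theorem}\label{main}
Let $D\in\mathcal C$. Assume either that $D$ contains none of the triples
\begin{equation}\label{triples}
\{3,4,5\},\quad\{3,4,6\},\quad\{3,4,7\},\quad\{4,5,6\},
\end{equation}
or that $\alpha(D)\ge1.09$. Then $\Lambda$ is complete for every $k_0$. The same conclusion holds for every $D\in\mathcal D$.
\end{theorem}

In particular, if (a) and (b) hold, $4\notin D$ and $\alpha(D)\ne1$, then $\Lambda$ is complete if and only if $\alpha(D)>1$. We do not prove the whole conjecture. We leave open the boundary case $\alpha(D)=1$, the sets outside $\mathcal D$ that contain a triple \eqref{triples} and have $\alpha(D)<1.09$, and multiplicatively dependent bases.

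Our Lemma \ref{product} resembles the way Debruyne and Tenenbaum \cite[Lemma 3.1]{DT} bound a generating function away from the saddle point. They approximate the frequency by a rational number and select the parts whose size magnifies the error to a constant. This uses only a gcd condition and the presence of parts at every scale. A similar argument applies to very thin subsets of $\Lambda$, which we call reserves and which can be set aside at no cost.

The proof then has two halves. In Section \ref{generic} we approximate every large integer with bounded error while leaving many parts unused. In Section \ref{spare} we show, with the help of reserves, that the unused parts generate a set of positive density. They then correct the error.

\section{The generating function}

Until Section \ref{examples} we fix $D\in\mathcal D$ and $k_0$, and write $r:=|D|$, $\alpha:=\alpha(D)$. For a set $F$ of positive numbers, $P(F)$ is the set of its finite subset sums, including $0$, and $F(u,v):=F\cap(2^u,2^v]$. When $F$ is finite, $\mu_F$ is the law of the sum of a uniformly random subset, so that
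$$|\widehat\mu_F(\xi)|=\prod_{a\in F}|\cos\pi a\xi|.$$
We write $\|x\|$ for the distance from $x$ to $\Z$. Baker's theorem \cite{BW} is used in the following form: if $d,e\in D$, if $a,b,u,v$ are integers with $uv\ne0$, and if $d^ae^bu/v\ne1$, then
\begin{equation}\label{baker}
|d^ae^bu/v-1|\ge\exp\{-A_0\log(2|uv|)\log(2+|a|+|b|)\}.
\end{equation}

\subsection{Reserves}
A \emph{reserve} is a subset of $\Lambda$ in which, for each $d\in D$, the powers of $d$ form an infinite sequence with bounded consecutive ratios. A reserve can be split into any finite number of reserves. The next lemma resembles the argument of \cite{DT}. Its counting form (ii) goes back to Erd\H os and Kahane; see \cite{PSS}.

\begin{lemma}\label{product}
{\rm(i)} If $C$ is a reserve and $\xi\notin\Z$, then $\prod_{c\in C}|\cos\pi c\xi|=0$.

{\rm(ii)} Let $d\ne e$ lie in $D$, let $a\asymp a'$ be positive, and let $1\le w\le h$. Let $C$ consist of terms of the progressions $(ad^i)_{i\ge0}$ and $(a'e^i)_{i\ge0}$, omitting only $O(1)$ consecutive terms of either. Suppose that some $\xi$ satisfies
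$$a|\xi|,\ a'|\xi|\in[1,U],\qquad \prod_{c\in C,\ c\le2^ha}|\cos\pi c\xi|>2^{-w}.$$
Then $a/a'$ lies within $O(2^{-h})$ of a set of $U^2(2h/w)^{O(w)}$ points that is independent of $a,a',C$.
\end{lemma}

\begin{proof}
(i) Otherwise $\|c\xi\|\to0$ along $C$. Passing to the next power of $d$ in $C$ multiplies a small value of $\|c\xi\|$ by at least $d$. Hence $c\xi\in\Z$ for some power $c$ of each $d\in D$, and $\xi\in\Z$ by (a).

(ii) Let $n_i$ be the integer nearest to $ad^i|\xi|$, for $d^i\le2^h$. If $\|ad^i\xi\|\ge1/(2d)$, then $\|c\xi\|\gg1$ for the preceding term $c\in C$ of the progression, when there is one. This therefore occurs for only $O(w)$ indices $i$. At these there are $O(1)$ choices for $n_{i+1}$ given $n_i$, and at all others $n_{i+1}=dn_i$. So $a|\xi|$ is determined up to $O(2^{-h})$ by one of $U(2h/w)^{O(w)}$ sequences. The same holds for $a'|\xi|$, and we divide.
\end{proof}

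\begin{lemma}\label{reserve}
For each $M\ge1$ there are $\theta\in(0,1)$ and a reserve $C$, consisting of powers $d^j$ with $M\mid j$, such that $\Lambda':=\Lambda\sm C$ satisfies
$$\sum_{b\in\Lambda',\ b<a}b\ge(1+2\theta)a\qquad\text{for all large }a\in\Lambda'.$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. The return times of a linear flow on a torus to a neighbourhood of $0$ have bounded gaps. So there is a sequence $(X_n)$ with $1/\eta\le X_{n+1}/X_n\ll_\eta1$ such that $[X_n,(1+\eta)X_n]$ contains a power $X_{n,d}\in\Lambda$ of $d^M$ for each $d\in D$. For each $n$ we put one of these in $C$, running through $D$ cyclically.

Let $X:=X_n\le a<X_{n+1}$, and let $\pi_d$ be the least power of $d$ which is $\ge a$. The elements of $\Lambda$ below $a$ add up to $\sum_d\pi_d/(d-1)-O(1)\ge\alpha a-O(1)$, and those of $C$ below $X$ add up to $O(\eta X)$. If $a\le(1+\eta)X$, the elements of $\Lambda'$ below $X$ already contribute $(\alpha-O(\eta))X$. If $a\ge4X/(\alpha-1)$, our sum is at least $\frac12(1+\alpha)a-O(1)$.

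In the remaining case $a=mX_{n,e}$ and $\pi_d=m_dX_{n,d}$, where $3\le m\ll1$ and, $\eta$ being small, $m_d\ge m$. The integer $\sum_d(m_d-1)/(d-1)$ is at least $\alpha(m-1)$, hence at least $m$. Our sum is thus at least $(m+\alpha-1-O(\eta))X$, which suffices.
\end{proof}

Let $\Sigma(t)$ be the sum of the elements of $\Lambda'$ not exceeding $2^t$, and put $\mathcal Z(t):=[\theta2^t,\Sigma(t)-\theta2^t]$. For large $t$ this interval contains $[\theta2^t,2^t]$. Adding the parts one at a time, we get from Lemma \ref{reserve}, for $t\ge t'$ and $t'$ large,
\begin{equation}\label{steer}
[\theta2^{t'},\Sigma(t)-\theta2^{t'}]\subset P(\Lambda'(t',t))+\mathcal Z(t').
\end{equation}

\subsection{Periodic systems}
A \emph{system} $E$ is a bounded family of integers $g_a\ge0$ $(a\in\Lambda)$. We write $E(u,v)$ for the set of finite sums $\sum n_aa$, over $2^u<a\le2^v$, with integer digits $0\le n_a\le g_a$. A set of parts is regarded as a system with digits $0,1$. A system is \emph{periodic} if $g_{d^j}\le2$ depends only on $d$ and $j\bmod M$. Its \emph{dimension} is then
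$$\sum_{d\in D}\ \sum_{j\bmod M}\frac{\log(1+g_{d^j})}{M\log d}.$$

We take $M$ large and odd, and define a set $B$ and a system $E_0$ in terms of the residue $j\in[0,M)$ of the exponent. Unspecified $g_a$ are zero.
\begin{itemize}
\item Under (d), $B$ consists of the parts with $1\le j<M/2$, and $E_0$ has $g=1$ for $j>M/2$.
\item Under (e), $B$ consists of the parts with $d\ne3$, $j\ge3$. The system $E_0$ has $g=1$ for $d\ne3$, $j\in\{1,2\}$, and $g=2$ for $d=3$, $1\le j\le M-2$.
\end{itemize}
In both cases $E_0$ has dimension $>1$. So has $B$, even after one residue class is removed for each base. We fix $C$, $\theta$ and $\Lambda'$ by Lemma \ref{reserve}, and note that $B\subset\Lambda'$.

Let $G$ be the closure of the line $s(t):=(t\log2,\dots,t\log2)$ in $\prod_d\R/(M\log d)\Z$, with its Haar probability measure. The \emph{parts} of $s\in G$ are the numbers $d^j\e^{-s_d}$ $(j\in\Z)$, so those of $s(t)$ are the $d^j/2^t$. Periodic systems make sense for every $s$, and $B_s$ denotes the set corresponding to $B$. By (b), $G$ projects onto the full torus in any two coordinates. We may therefore fix a vector $\omega$ tangent to $G$ whose coordinates are distinct.

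\begin{lemma}\label{frost}
Fix non-zero reals $b_d$, and weight each part of base $d$ by $b_d$ when forming sums.

{\rm(i)} There is $A_1$ such that, outside a set of $s$ of measure $\ll2^{-K}$, distinct choices of digits from $\{0,1,2\}$ for the parts in $(1,2^K]$ give sums differing by more than $2^{-A_1K}$.

{\rm(ii)} For a periodic system of dimension $\kappa>0$, let $X$ be the sum over the parts in $(2^u,2^{u+K}]$ with independent uniform digits. Uniformly in $s$, $u$ and intervals $I$ of length $2^u$, we have $\PP(X\in I)\le2^{-K\min(1,\kappa)+o(K)}$.
\end{lemma}

\begin{proof}
(i) Along a segment $s+u\omega$, $0\le u\le1$, every difference has the form $f(u)=\sum_dn_db_d\lambda_d\e^{-u\omega_d}$, with fixed $\lambda_d\asymp1$ and integers $n_d\ll2^K$, not all zero. By Vandermonde's determinant, at each point one of $|f|,\dots,|f^{(r-1)}|$ is $\gg1$. Each derivative has $O(1)$ intervals of monotonicity. Hence $|f|\le\eps$ only on a set of measure $\ll\eps^{1/r}$. We take $A_1=r(r+1)$, sum over $(n_d)$, and integrate over $s$.

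(ii) We use Shmerkin's theorem \cite[Theorem 1.11]{Sh}; see also \cite{CS}. Let $T$ be a uniquely ergodic continuous map of a compact metric space, and let $0<\lambda<1$. Let $\Delta(s)$ be an almost everywhere continuous family of probability measures with boundedly many atoms in a fixed interval, such that the convolutions $\mu_s$ of the $\lambda^i$-dilates of $\Delta(T^is)$, $i\ge0$, have no atoms. Suppose that, for almost all $s$, the atoms of the first $n$ factors are distinct and exponentially separated for infinitely many $n$. Then for $q>1$ the limit defining the $L^q$-dimension of $\mu_s$ exists uniformly in $s$, and equals
$$\min\Big\{1,\ \frac{\int\log\|\Delta(s)\|_q^q\,{\rm d}s}{(q-1)\log\lambda}\Big\}.$$

Choose $\tau>0$ such that $Ts:=s-s(\tau)$ is uniquely ergodic on $G$. Take $\lambda=2^{-\tau}$, and let $\Delta(s)$ be the law of the sum over the parts in $(2^{-\tau},1]$. Separation follows from (i), and the dimension is $\min(1,\kappa)$. Letting $q$ be large gives the claim.
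\end{proof}

\section{The contribution of the generic scales}\label{generic}

We first show that at almost every scale the parts of $B$ alone approximate all points of an interval. The first step of the proof combines dimension and Fourier decay as in Shmerkin and Solomyak \cite{SS}.

\begin{lemma}\label{interval}
For almost all $s\in G$ there is a compact interval $W$ of positive length such that $W\subset P(B_s(-n,0))+(\theta2^{-n},2^{-n})$ for all large integers $n$.
\end{lemma}

\begin{proof}
Write $\mu_{u,v}:=\mu_{B_s(u,v)}$. Let $\Psi$ be the class of smooth functions supported in $[-r-1,r+1]$, with integral $0$ and with the first four derivatives bounded by $1$. Put
$$g_n(x):=2^n\sup_{\psi\in\Psi}|\mu_{0,n}*\psi(x)|.$$
This function is supported in $|x|\ll2^n$. By Lemma \ref{frost}, $g_n\le2^{o(n)}$, and moving $x$ or the atoms by at most $\eta\le1$ changes $g_n$ by at most $\eta2^{o(n)}$. Also
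\begin{equation}\label{hered}
g_n\le2^{n-m}\mu_{m,n}*g_m\qquad(m\le n).
\end{equation}
Let $\mathcal P(\delta)$ be the following assertion: for some $c>0$ and all large $n$, outside a set of $s$ of measure $\le2^{-cn}$, the set $\{g_n>2^{-cn}\}$ has measure $\le2^{(1-\delta)n}$.

\emph{Step 1: $\mathcal P(\delta)$ holds for some $\delta>0$.} Write $\mu_{0,n}=\mu'*\mu''$, where $\mu''$ involves one residue class for each of two bases $d,e$. By Lemma \ref{frost} and Fej\'er's kernel, $\int_I|\widehat\mu'|^2\le2^{-n+o(n)}$ for unit intervals $I$.

Let $c$ be small, and let $a,a'$ be the least parts of bases $d,e$ exceeding $2^{cn}$. As a function of $s$, the ratio $a/a'$ has bounded density. Lemma \ref{product}(ii), with $h=n/2$, $w=cn$ and $U\ll2^{2cn}$, shows that outside a set of $s$ of measure $2^{-n/4}$ we have $|\widehat\mu''(\xi)|\le2^{-cn}$ for $2^{-cn}\le|\xi|\le2^{cn}$.

Each $\psi\in\Psi$ is the convolution of the function with Fourier transform $\xi/(1+\xi^2)^2$ and a uniformly bounded function supported in $[-r-1,r+1]$. Hence
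$$\int g_n^2\ll2^{2n}\int\frac{|\widehat\mu_{0,n}(\xi)|^2\xi^2}{(1+\xi^2)^4}\,{\rm d}\xi\le2^{n-2cn+o(n)},$$
and $\mathcal P(c/2)$ follows.

\emph{Step 2: two estimates for pairs.} Let $n=m+K$ with $m\asymp K$, $m\ge K$. Let $p,p'$ be independent random subset sums of $B_s(m,n)$, and put $f:=p-p'$. A dot denotes the derivative along $s+u\omega$, the subsets being fixed; thus $\dot f,\ddot f\ll2^n$. On $0\le u\le1$ there are only $O(1)$ \emph{crossings}, that is, points at which a part equals $1$, $2^m$ or $2^n$.

There is $\gamma>0$ such that, for $0\le\ell\le K$ and intervals $I_1,I_2$ of lengths $O(2^m)$, $O(2^{n-\ell})$,
\begin{equation}\label{slope}
\PP(p\in I_1,\ \dot p\in I_2)\le2^{-K-\gamma\ell+o(n)}.
\end{equation}
Indeed, let $p_d$ be the contribution to $p$ of the parts of base $d$ exceeding $2^{n-\ell}$. The event determines $\sum_dp_d$ and $\sum_{d\ne e}(\omega_d-\omega_e)p_d$ up to $O(2^{n-\ell})$. We apply Lemma \ref{frost}(ii) to the latter sum, then to $p_e$, then to the remaining parts. This gives \eqref{slope} with $\gamma=\min(\kappa-1,\kappa_e)$, where $\kappa$ is the dimension of $B$ and $\kappa_e$ is the share of the base $e$.

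We now choose $m$ so that $m/K\to1+\gamma/4$. For any $\eps>0$, outside an exponentially small set of $s$,
\begin{equation}\label{fine}
\PP(f\in I)\ll2^{-m+\eps m}\qquad\text{for all intervals $I$ of length }2^K.
\end{equation}
By Cauchy--Schwarz it suffices to bound $\PP(|f|\le2^K)$. By \eqref{slope}, pairs with $|\dot f|\le2^{n-K/3}$ contribute at most $2^{-m}$. For the others, discard the $u\in[0,1]$ within $2^{-K/2}$ of a crossing or an endpoint. If $|f(u)|\le2^K$ and $|\dot f(u)|>2^{n-K/3}$, then on the interval of radius $2^m/|\dot f(u)|$ about $u$ the derivative is almost constant. On this interval $f\ll2^m$, and $|f|\le2^K$ on a proportion $\ll2^{K-m}$. By Vitali's covering lemma and Lemma \ref{frost}(ii), the mean contribution of these pairs is $\ll2^{K-m}2^{-K+o(n)}$. Markov's inequality gives \eqref{fine}.

\emph{Step 3: improving $\delta$.} Assume $\mathcal P(\delta)$, and let $\eps<c$ be small. Cut each segment $s+u\omega$ into intervals $I$ of length $\asymp2^{-(1+\eps)m}$. Discarding an exponentially small set, we may assume that $I$ contains no crossing, and contains a point $u_0$ at which both \eqref{fine} and the conclusion of $\mathcal P(\delta)$ for $m$ hold. Let $Q$ be the set $\{g_m>2^{-cm}\}$ at $u_0$. Throughout $I$ we have $g_m\le2^{-\eps m+o(m)}$ off $Q$. So by \eqref{hered},
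$$g_n\le2^{o(m)}(F+2^{-\eps m}),\qquad F(x):=2^K\,\PP(x-p\in Q).$$
Thus $g_n>2^{-\eps m/3}$ implies $F\ge2^{-\eps m/2}$.

Put $\ell:=\eps m/\gamma$, and let $F_2$ be the contribution to $F^2$ of the pairs with $|\dot f(u_0)|\ge2^{n-\ell}$. By \eqref{slope}, $F^2-F_2\le2^{-\eps m+o(m)}F$. Hence $F_2\gg2^{-\eps m}$ wherever $g_n>2^{-\eps m/3}$. For such a pair and $u$ uniform in $I$, the variable $f(u)$ has density $\ll2^{-K+\ell+\eps m}$ and stays within $O(2^K)$ of $f(u_0)$. By \eqref{fine}, the total density over these pairs is $\ll2^{-n+\ell+2\eps m}$. Therefore
$$\frac1{|I|}\int_I\int_\R F_2\,{\rm d}x\,{\rm d}u\ll2^{2K-n+\ell+2\eps m}|Q|^2\le2^{n-2\delta m+O(\eps m)}.$$
By Markov's inequality, $\mathcal P(\delta')$ holds for every $\delta'<\delta\lim2m/n$. This limit exceeds $1$ and is independent of $\delta$.

After finitely many steps we reach $\mathcal P(\delta)$ with $\delta>1$. Since $g_n$ is $2^{o(n)}$-Lipschitz, $\|g_n\|_\infty$ is then exponentially small outside an exponentially small set of $s$. Let $\varphi$ be a smooth probability density supported in $(\theta,1)$, and put $f_n:=\mu_{-n,0}*2^n\varphi(2^n\cdot)$. Then $\|f_{n+1}-f_n\|_\infty\ll\|g_n\|_\infty$, with $g_n$ evaluated at $s-s(n)$. By Borel--Cantelli, for almost all $s$ the $f_n$ converge uniformly to a continuous probability density. We take for $W$ an interval on which this density is positive.
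\end{proof}

We next use \eqref{steer} to lead an arbitrary integer into such an interval. Passing from one window to the next is reminiscent of Moreira and Yoccoz \cite{MY}, and the accumulation of small differences is in the spirit of Erd\H os and Komornik \cite{EK}. Split $C$ into two reserves $C_0,C_1$.

\begin{lemma}\label{approx}
For each $\eps>0$ there are a set $\mathcal F\subset\R$ and an integer $L_0$ with the following properties.

{\rm(i)} For large $L$ and all $u$, all but $O(\eps L)$ parts $a\in\Lambda(u,u+L)$ satisfy $[a,3a]\subset\mathcal F$.

{\rm(ii)} Put $\Lambda^*:=C_1\cup\big((\Lambda'\sm B)\cap\mathcal F\big)$. For every finite $F\subset\Lambda^*$, all large integers lie in $P(\Lambda\sm F)+[0,L_0]$.
\end{lemma}

\begin{proof}
Fix an integer $g$ such that, for large $t$, the set $C_0(t-g,t)$ contains some $c\le\theta2^{t-1}$. If $y\in\mathcal Z(t)$, then \eqref{steer} with $t'=t-g$ applies to both $y$ and $y-c$. So there are two distinct subsets of $(\Lambda'\cup C_0)(t-g,t)$ whose subtraction takes $y$ into $\mathcal Z(t-g)$. Choosing between them by a fair coin and repeating, we obtain a random path. Put $\eps_0:=1/\{50g(A_1+2)\}$.

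Given $\rho,n_0,K$, call $t$ \emph{regular} if there is a closed interval $W_t$ of length $\rho2^t$ such that
$$W_t\subset P(B(t-n,t))+(\theta2^{t-n},2^{t-n})\qquad(n_0\le n\le K).$$
For large $t$ this is a property of $s(t)$. By Lemma \ref{interval}, we can fix $\rho,n_0$ so that it holds on a subset of $G$ of measure $>1-\eps\eps_0$, whatever $K$ may be.

Next choose, in this order: an integer $q\ge0$ with $\rho2^q\ge2$; a large integer $J$; large multiples $K_1<\dots<K_J$ of $g$ with $K_{l+1}>7g(A_1+2)K_l$; a common multiple $N>A_1K_J$ of these; and an integer $K>n_0+2N/\eps$.

A \emph{block of level $l$} is an interval $(v,v+K_l]\subset(t-N,t]$ with $K_l\mid t-v$. It is \emph{separated} if distinct subsets of $\Lambda(v,v+K_l)$ have sums differing by more than $2^{v-A_1K_l}$. Call $t$ \emph{good} if at least half the blocks of each level are separated, and $t-j$ is regular for all but at most $\eps_0N$ integers $j\in[0,2N]$. By Lemma \ref{frost}(i) and Markov's inequality, the corresponding subset of $G$ has measure $1-O(\eps)$. Almost all of its points are interior, since the conditions are open when no part is an integral power of $2$. By unique ergodicity, the good $t$ fill a proportion $1-O(\eps)$ of every long interval.

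We claim that if $t$ is good and large, then
\begin{equation}\label{passage}
\mathcal Z(t)\subset P\big((\Lambda'\cup C_0)(t-2N,t)\cup B(t-K,t)\big)+\mathcal Z(t-K).
\end{equation}

In a finite set of reals, at most $5^k$ points have their distances to the others in at most $k$ of the classes $[2^{t-j},2^{t-j+1})$, $j\in\Z$. This follows by induction: cut the convex hull of these points into five equal pieces, and note that within a piece each point loses a class.

Run the random path from $y\in\mathcal Z(t)$. Given the past, a separated block $(v,v+K_l]$ has $2^b$ equally likely and distinct outcomes in $\mathcal Z(v)$, where $b:=K_l/g$. With probability at least $1-5^{b/3}2^{-b}\ge\frac12$, the distances from the actual outcome to the others meet more than $b/3$ classes. Say that the block \emph{serves} $j$ if the class $j$ is met and $t-j\le v-b/7$. Every class met has $v-A_1K_l-1\le t-j\le v+O(1)$, so the block serves on average at least $b/14$ values of $j$. Hence some path has at least $JN/(28g)$ pairs consisting of a separated block and a value $j$ that it serves.

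These $j$ lie in $[0,2N]$, and each is served by at most $A_1+2$ blocks of each level. So more than $\eps_0N$ of them are served by at least $J':=\lceil J/(200g)\rceil$ blocks. We select one for which $t':=t-j+q$ is regular, together with $J'$ blocks serving it. By the growth of the $K_l$, these blocks are disjoint. Let $v$ be the bottom of the lowest one.

In each selected block we may independently substitute another subset, changing the sum by an amount of modulus in $[2^{t-j},2^{t-j+1})$. We obtain a set of remainders at level $v$ with gaps $<\rho2^{t'}$ and with diameter between $J'2^{t-j}$ and $2J'2^{t-j}$. It meets $\mathcal Z(v)$. As $K_1$ is large, \eqref{steer} provides an element of $P(\Lambda'(t',v))$ whose subtraction takes its midpoint into $\mathcal Z(t')$. As $J'$ is large in terms of $2^q$, the convex hull of the translated set contains $W_{t'}$, so one of its points lies in $W_{t'}$. Regularity with $n=K-j+q$ now gives \eqref{passage}.

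Finally, choose greedily large good $t_1<t_2<\cdots$ with $t_{i+1}\ge t_i+K$, each within $1$ of the infimum allowed. Put $\mathcal F:=\bigcup_i(2^{t_i-K},2^{t_i-2N}]$. Then (i) holds. For (ii), take $i$ with $2^{t_i}>\max F$. By \eqref{steer}, any $x\ge2^{t_i}$ can be brought into $\mathcal Z(t_i)$ with parts exceeding $2^{t_i}$. Alternating \eqref{passage} and \eqref{steer}, we then reach $\mathcal Z(t_1)$ without using $\Lambda^*$.
\end{proof}

\section{The contribution of the spare parts}\label{spare}

In this section all scales are integers, and intervals are intervals of integers. Let $U_j$ denote the uniform law on $[0,2^j)$, or a variable with that law. Summands are independent, and $\sH$ is entropy to base $2$. Following the use of entropy between scales by Varj\'u \cite{V}, we put
$$\delta_j(X):=\sH(X+U_{j+1})-\sH(X+U_j)\in[0,1].$$
The Kaimanovich--Vershik inequality \cite{KV} states that
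\begin{equation}\label{kv}
\sH(X+Y+Z)-\sH(X+Y)\le\sH(X+Z)-\sH(X).
\end{equation}
It gives $\delta_j(X+Y)\le\delta_j(X)$. Since $\delta_j$ is a Jensen--Shannon divergence, we also have $\delta_j(X)\le\|\mu*U_{j+1}-\mu*U_j\|_1$ when $X$ has law $\mu$.

\subsection{Smoothing by a reserve}
Fix a reserve $C'$, on which constants may depend. Let $t\ge0$, and let $\ell,\Omega$ be large. Let $c_d$ and $c_dN_d$ be the least powers of $d$ in $C'$ exceeding $2^t$ and $2^{t+\Omega\ell}$ respectively. Put
\begin{equation}\label{Z}
Z:=\sum_dc_dz_d=\sum_{c\in C'(t,t+\Omega\ell)}\zeta_cc.
\end{equation}
Here $z_d$ is uniform on $[0,N_d)$, and $\zeta_c$ is uniform on $[0,c^+/c)$, where $c^+$ is the next power of the same base in $C'$. Call $(t,\ell)$ \emph{$\Omega$-resonant} if there are a real $\xi$ and integers $u_d$, not all zero, with
$$|\xi|\le\min(\tfrac12,2^{3\ell-t}),\qquad|c_d\xi-u_d|\le2^{-\Omega\ell/2}\quad(d\in D).$$

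\begin{lemma}\label{mix}
{\rm(i)} There is $A_2$ such that, if $(t,\ell)$ and $(t',\ell)$ are $\Omega$-resonant, then $t\ge\e^{\Omega/A_2}$, and either $|t-t'|\le A_2\ell$ or $|t-t'|\ge\e^{\Omega/A_2}$.

{\rm(ii)} If $(t,\ell)$ is not $\Omega$-resonant and $0\le t-\ell\le j\le t$, then the laws of $Z+U_j$ and $Z+U_t$ are at $\ell^1$-distance $\ll2^{-\ell/2}$.
\end{lemma}

\begin{proof}
(i) If one $u_d$ vanished, all would. So $0<|u_d|\ll2^{3\ell}$, and $c_du_e/(c_eu_d)=1+O(2^{-\Omega\ell/2})$ for all $d,e$. If the fractions $u_d/c_d$ were all equal, they would be integers by (a), hence zero. So one of these quotients differs from $1$, and \eqref{baker} gives the bound on $t$.

Now divide the quotients for $t$ and $t'$. We get $d^ae^bu/v=1+O(2^{-\Omega\ell/2})$, with $\log|uv|\ll\ell$ and $1+|a|+|b|\asymp1+|t-t'|$. If the left side equals $1$, then $|a|+|b|\ll\ell$ by (b). Otherwise \eqref{baker} applies.

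(ii) By Cauchy--Schwarz and Parseval, the square of the distance is
$$\ll2^{t+\Omega\ell}\int_{-1/2}^{1/2}|\widehat Z|^2|\widehat U_j-\widehat U_t|^2\,{\rm d}\xi.$$
Here $\widehat Z$ is a product of $r\ge2$ factors $\ll\min\{1,1/(N_d\|c_d\xi\|)\}$. The square of each has integral $\ll2^{-t-\Omega\ell}$ over any interval of length $2^{-t}$. For $|\xi|>2^{3\ell-t}$ we use $\widehat U_j-\widehat U_t\ll2^{\ell-t}/|\xi|$, and get a contribution $\ll2^{-\ell}$. For the other $\xi$, either one factor is $\ll2^{-\Omega\ell/2}$, or $\xi\ll2^{-t-\Omega\ell/2}$ and $\widehat U_j-\widehat U_t\ll2^{-\Omega\ell/2}$. These contribute $\ll2^{3\ell-\Omega\ell}$.
\end{proof}

Let $\|f\|_{q,t}$ be the supremum of the normalized $L^q$-norms of $f$ over intervals of length $2^t$. It does not increase with $t$, nor under convolution with a probability measure. The next lemma iterates the $L^p$-improving property of Cantor measures, due to Oberlin \cite{O} and Christ \cite{Ch}.

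\begin{lemma}\label{hyper}
There is $\eta_0\in(0,1)$ with the following property. Let $t\ge\ell$, and put $\ell_k:=(\Omega+1)^k\ell$, $t_k:=t-\ell+\ell_k$, $q_k:=2(1+\eta_0)^k$. Assume that no $(t_k,\ell_k)$ with $k<S$ is $\Omega$-resonant. If the $S2^{t-\ell}$-neighbourhood of $Q\subset\Z$ has density at most $\eta$ in every interval of length $2^t$, then, uniformly in $S$,
$$\|1_Q*\mu_{C'(t,t_S)}\|_{q_S,t_S}\ll\eta^{1/2}+2^{-\ell/4}.$$
\end{lemma}

\begin{proof}
Let $\nu$ be uniform on $\{0,1\}$ in a cyclic group of bounded order $m\ge3$. For small $\eta_0$, all $F\ge0$ and all $q\ge2$, we have, with normalized norms,
\begin{equation}\label{hc}
\|F*\nu\|_{(1+\eta_0)q}\le\|F\|_q.
\end{equation}
By Jensen's inequality it suffices to treat $q=2$. Write $F=1+f$, with $f$ of mean zero and hence bounded. Then $\|f*\nu\|_2\le\cos(\pi/m)\|f\|_2$, and Taylor's formula bounds the mean of $(F*\nu)^{2+2\eta_0}$ by $1+\|f\|_2^2$. This proves \eqref{hc}.

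If \eqref{hc} holds for a measure on a subgroup and for the image of a second measure in the quotient, then it holds for their convolution: apply Minkowski's inequality to the norms on cosets. By induction, it holds on $\prod_d\Z/N_d\Z$ for the random subset sum $\widetilde\mu$ of the elements $c/c_d$, $c\in C'(t,t_1)$, each placed in the factor of its own base.

Let $0\le f\le1$ and $f^*(x):=\max_{|z|\le2^{t-\ell}}f(x+z)$. By Lemma \ref{mix}(ii), for every $x$,
$$\E f(x+Z)^q\le\E f^*(x+Z+U_{t-\ell})^q\le\|f^*\|_{q,t}^q+O(2^{-\ell/2}).$$
For $0\le z_d<N_d$, let $F(z)$ be the maximum of $f(x+\sum_dc_d(z_d-n_dN_d))$ over $n\in\{0,1\}^D$. Then $f*\mu_{C'(t,t_1)}(x+\sum_dc_dz_d)\le F*\widetilde\mu(z)$. We apply \eqref{hc}, and average over $x$ in a suitable interval of length $O(2^{t_1})$. This gives
$$\|f*\mu_{C'(t,t_1)}\|_{(1+\eta_0)q,t_1}\le A_3^{1/q}\big(\|f^*\|_{q,t}+2^{-\ell/2q}\big).$$
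We use this inequality with $(t_k,\ell_k,q_k)$ for each $k<S$, noting that $t_k-\ell_k=t-\ell$ and $(f*\mu)^*\le f^**\mu$. Since $\sum1/q_k\ll1$ and $\ell_k/q_k\ge2^{k-1}\ell$, the lemma follows.
\end{proof}

\subsection{Confining the loss to few scales}
For a system $E$, let $\Delta_E(L)$ be the least $\Delta\ge0$ such that, for all $u\ge0$ and $l\le L$, the set $E(u,u+l)$ contains $2^{l-\Delta}$ points at mutual distances $\ge2^u$.

\begin{lemma}\label{few}
Given disjoint reserves $C',C''$, there is $A_4$ with the following property. Let $E$ be a system, let $L$ be large, and suppose that
$$h:=\lceil A_4\log L\rceil,\qquad\Delta_E(4h)+(\log h)^3\le w\le h.$$
Then for each $u\ge0$ there is a random variable $X$ in $E(u,u+L)+P((C'\cup C'')(u,u+L))$ such that $\delta_j(X)\le L^{-2}$ for all but $(2h/w)^{A_4w}$ values of $j\in[u,u+L)$.
\end{lemma}

\begin{proof}
Take $\Omega:=h$, and let $S$ be minimal with $q_S\ge h$. Put
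$$H:=4h,\qquad R:=(h+1)^S,\qquad\beta:=2^{-(\log h)^3/3}.$$
Then $\log R\ll(\log h)^2$, so $\beta$ is smaller than any fixed negative power of $hR$.

Call $j\in[u,u+L]$ \emph{exceptional} in either of two cases:
\begin{itemize}
\item $|\widehat\mu_{C''(j,j+h)}(\xi)|>2^{-w}$ for some $\xi$ with $1\le2^j|\xi|\le2$;
\item $(j,(h+1)^kH)$ is $h$-resonant for $C'$, for some $k<2S$.
\end{itemize}
Let $a,a'$ be the least powers of two fixed bases exceeding $2^j$. Each value of $a/a'$ arises from $O(1)$ values of $j$. By \eqref{baker}, distinct values differ by more than $2^{-h}$ if $A_4$ is large. So Lemma \ref{product}(ii) gives $(2h/w)^{O(w)}$ exceptions of the first kind. Lemma \ref{mix}(i) gives $O(R^2H)$ of the second kind.

It thus suffices to consider a maximal interval $[a,b]$ without exceptions, with $b-a\ge8R^2H$, and to construct $X$ from the parts in $(2^a,2^b]$ so that
\begin{equation}\label{goal}
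\delta_j(X)\le L^{-2}\qquad(a+4R^2H\le j\le b-4R^2H).
\end{equation}
The sum of these variables, taken independent, then proves the lemma.

We shall use the following \emph{subdivision} remark. Suppose that a set contains all but a proportion $\eta$ of an interval of length $\lambda$, and that $\lambda'\mid\lambda$. Selecting a residue class modulo $\lambda'$, we find disjoint subintervals of length $\lambda'$, with left endpoints in the set, which cover all but a proportion $\eta+\lambda'/\lambda$.

\emph{Step 1: a tree of intervals.} Put $v_i:=b-iH$ and $\rho_i:=2^{v_i-2h}$, and let $n$ be maximal with $v_{n+1}\ge a$. Write $\Delta:=\Delta_E(H)$. Let $\nu_i$ be uniform on $\gg2^{H-\Delta}$ points of $E(v_{i+1},v_i)$ whose distances exceed a large constant times $2^{v_{i+1}}$. Put
$$\mu_i:=\nu_i*\mu_{C''(v_{i+1},v_i)},\qquad P_i:=\operatorname{supp}\mu_i,\qquad f_i:=\mu_i*U_{v_i-2h}.$$
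The measure $\nu_i*\nu_{i+1}$ is uniform on a $2^{v_{i+2}}$-separated set. So the squared modulus of its Fourier transform has integral $\ll2^{2\Delta-v_i}$ over any interval of length $2^{-v_{i+2}}$.

For $0\le z<\rho_i$, let $\psi:=U_{v_{i+1}-2h}(\cdot+z)-U_{v_i-2h}$. For $|\xi|\le2^{h-v_i}$ we have $\widehat\psi\ll2^{-h}$. For $|\xi|\ge2^{-v_{i+2}}$ we have $\widehat\psi\ll2^{-2h-v_{i+2}}/|\xi|$. In between, the parts of $C''$ supply a factor at most $2^{-w}$. By Cauchy--Schwarz and Parseval, $\|\mu_i*\mu_{i+1}*\psi\|_1\ll2^{\Delta-w}$. Since the support of $\mu_{i+1}$ has size $\ll2^{-2h}\rho_i$, it follows that
\begin{equation}\label{flat}
\|(\mu_i*f_{i+1})(\cdot+z)-f_i\|_1\ll\beta^3\qquad(0\le z<\rho_i,\ i<n).
\end{equation}

Starting from $G_n:=\operatorname{supp}f_n$, we construct sets $G_i$ of $f_i$-mass $\ge1-\beta$ such that, for $y\in G_i$, all but a proportion $2\beta$ of $[y,y+\rho_i)$ lies in $P_i+G_{i+1}$. Let $\mathsf M$ denote the mean over $[y,y+\rho_i)$. Let $f'$ be the restriction of $f_{i+1}$ to the complement of $G_{i+1}$, and let $\tau\le\beta$ be its mass. Put
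$$e_1(y):=\frac1{\rho_i}\sum_{0\le z<\rho_i}|\mu_i*f_{i+1}(y+z)-f_i(y)|,\qquad e_2:=|\mathsf M(\mu_i*(f'-\tau f_{i+1}))|.$$
Then $\|e_1\|_1\ll\beta^3$ by \eqref{flat}. Also $\|e_2\|_1\ll2^{-2h}$, because $f'-\tau f_{i+1}$ has mass zero and support of diameter $\ll2^{-2h}\rho_i$. On the complement $Q$ of $P_i+G_{i+1}$ we have $\mu_i*f_{i+1}=\mu_i*f'$. Hence
$$f_i\,\mathsf M1_Q\le\mathsf M(\mu_i*f')+e_1\le\tau f_i+2e_1+e_2,$$
and $G_i:=\{2e_1+e_2<\beta f_i\}$ has the required properties.

By subdivision we obtain sets $F_0\supset F_1\supset\dots\supset F_n$, where $F_0$ is a single interval. Each $F_i$ is a disjoint union of intervals of length $\rho_i$ with left endpoints in $P_0+\dots+P_{i-1}+G_i$, and $F_{i+1}$ fills a proportion $\ge1-3\beta$ of each of them. Let $Q_i$ be the $h\rho_{i+1}$-neighbourhood of $F_i\sm F_{i+1}$. The $h\rho_{i+1}$-neighbourhood of $Q_i$ has density $\ll h\beta$ in every interval of length $\rho_i$.

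\emph{Step 2: avoiding the $Q_i$.} Put $i_k:=kR^2$ and $\lambda_k:=\rho_{i_k+R}$ for $1\le k\le k^*$, where $k^*$ is maximal with $i_{k^*}+R\le n$. Let $\tau_k$ be the law of a random subset sum of $C'\cap(\rho_{i_{k+1}},\rho_{i_k}]$.

Starting from $Y_{k^*}:=\varnothing$, we construct sets $Y_k$. Each is a union of dyadic intervals of length $\lambda_k$, has density $\le h^{-2}$ in every interval of length $\rho_{i_k}$, and satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $y\notin Y_k$, then all but a proportion $2^{-h}$ of the $y'\in[y,y+\lambda_k)$ admit $c_k\in\operatorname{supp}\tau_k$ such that $y'-c_k$ lies neither in $Y_{k+1}$ nor in any $Q_i$ with $i_k\le i<i_{k+1}$.
\end{itemize}
Given $Y_{k+1}$, put
$$\varphi:=\tau_k*\sum_{i_k\le i<i_k+R}1_{Q_i},\qquad\chi:=\tau_k*\Big(1_{Y_{k+1}}+\sum_{i_k+R\le i<i_{k+1}}1_{Q_i}\Big).$$
All means and norms are taken over intervals of length $\rho_{i_k}$. The function $\max_{|z|\le2\lambda_k}\varphi(\cdot+z)$ has mean $\ll hR\beta$. Apply Lemma \ref{hyper} to $Q_i$ with $2^t=\rho_i$, $\ell=H$, and to $Y_{k+1}$ with $2^t=\rho_{i_{k+1}}$, $\ell=RH$. In each case $2^{t_S}\le\rho_{i_k}$. So the $L^h$-norm of $\chi$ is $\ll h^{-1/2}+R^2(h\beta)^{1/2}$, hence at most $1/16$. Therefore $\{\chi\ge\frac12\}$ has density at most $8^{-h}$.

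Let $Y_k$ be the union of the dyadic intervals of length $\lambda_k$ containing a point $y$ for which $[y,y+\lambda_k)$ meets $\{\varphi\ge\frac12\}$, or has a proportion $>2^{-h}$ in $\{\chi\ge\frac12\}$. Its density is $\ll hR\beta+4^{-h}$. Condition $(*)$ holds, since a suitable $c_k$ exists whenever $\varphi(y')+\chi(y')<1$.

Choose $y$ in the middle third of $F_0$, outside $Y_1$ and outside all $Q_i$ with $i<i_1$. Apply $(*)$ and subdivision repeatedly. For all but a proportion $2L2^{-h}$ of the $x\in W:=[y,y+\lambda_1)$, we obtain $c_1,\dots,c_{k^*-1}$ and points $x_k$ with $|x-x_k|<\lambda_{k+1}$ such that
$$x_k-c_1-\dots-c_k\notin Q_i\qquad(i_k\le i<i_{k+1}).$$
The number $x':=x-\sum_kc_k$ differs from the left side by $O(\rho_{i_{k+1}})$, and from $y$ by $O(\rho_{i_1})$. So $x'$ lies in $F_0$ and in no $F_i\sm F_{i+1}$ with $i<i_{k^*}$; that is, $x'\in F_{i_{k^*}}$. Hence $x$ is within $O(2^{a+3R^2H})$ of $E(a,b)+P((C'\cup C'')(a,b))$.

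Let $X$ be the element of this set nearest to a uniform point of $W$. Since $|W|\ge2^{b-2R^2H}$, the $\ell^1$ bound for $\delta_j$ gives $\delta_j(X)\ll L2^{-h}$ in the range of \eqref{goal}. This proves \eqref{goal}.
\end{proof}

\subsection{Removing the remaining loss}

\begin{lemma}\label{density}
For each reserve $C_2$ there is $\eps_1>0$ with the following property. If a system $E$ satisfies $\Delta_E(L)\le\eps_1L$ for large $L$, then $E(0,\infty)+P(C_2)$ has positive upper density.
\end{lemma}

\begin{proof}
Split $C_2$ into five reserves. Apply Lemma \ref{few} to two of them, with $w=5\eps_1h$. If $\eps_1$ is small, there are at most $L^{1/9}$ exceptions, so
$$\sH(X+U_u)\ge\sH(X+U_{u+L})-L^{1/9}-1\ge u+L-L^{1/9}-1.$$
Hence the system $E'$ obtained by adjoining these two reserves has $\Delta_{E'}(L)\ll L^{1/9}$. A second application, to $E'$ and two further reserves with $w=h^{1/8}$, leaves at most $\exp\{(\log L)^{1/5}\}$ exceptions. Let $C'$ be the fifth reserve.

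Put $L_k:=2^{2^k}$ and $\Omega_k:=4^k$, and let $k_1$ be large. There are arbitrarily large $T$ such that, for all $k\ge k_1$, no pair $(t,\ell)$ with $T-L_{k+2}\le t\le T$ and $L_k^{1/4}\le\ell\le L_k$ is $\Omega_k$-resonant. Indeed, by Lemma \ref{mix}(i), the proportion of $T\le T_0$ that fail is $\ll\sum_{k\ge k_1}L_k^6\e^{-4^k/A_2}$. Fix such a $T$; all constants below are independent of it.

Use the second application on each band $[T-L_{k+1},T-L_k)\cap[0,T)$, and add the resulting variables. We obtain $X\ll2^T$ and subsets $J_k$ of these bands, for $k\ge k_1$, such that $\log_2|J_k|\le2^{k/4}$ and the sum of $\delta_j(X)$ over the remaining $j<T$ is bounded.

For $V\subset C'(0,T)$, let $X_V$ be $X$ plus a random subset sum of $V$. Put $I_c(Y):=\sH(Y+cU_1)-\sH(Y)$. For $Y=X_V$, set
$$\mathfrak d:=\sum_{0\le j<T}\delta_j(Y)=T-\sH(Y)+O(1).$$
We claim that, whenever $\mathfrak d$ is large,
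\begin{equation}\label{gain}
\sum_{c\in C'(0,T)}I_c(Y)\gg\mathfrak d(\log\mathfrak d)^2.
\end{equation}

Choose $k$ with $\mathfrak d_k:=\sum_{j\in J_k}\delta_j(Y)\gg\mathfrak d/k^2$. Since $\mathfrak d_k\le|J_k|$, we have $\log\mathfrak d\ll2^{k/4}$. Let $\pi$ be the probability measure $\delta_j(Y)/\mathfrak d_k$ on $J_k$; its entropy is at most $2^{k/4}$. By the chain rule there are powers of two $L_k^{1/4}\le\ell<\ell'\le L_k^{1/2}$, with $\log(\ell'/\ell)\gg2^{3k/4}$, such that the dyadic partition of mesh $\ell$ has conditional $\pi$-entropy at most $1$ given that of mesh $\ell'$. In each interval of mesh $\ell'$ meeting $J_k$, select a subinterval of mesh $\ell$ that meets $J_k$ and has maximal mass. By Jensen's inequality, the selected intervals have total mass at least $\frac12$.

Let $[t-\ell,t)$ be a selected interval. Put $\ell_i:=(\Omega_k+1)^i\ell$ and $t_i:=t-\ell+\ell_i$. For each $i$ with $\ell_{i+1}\le\ell'$, let $Z$ be the variable \eqref{Z} attached to $(t_i,\ell_i)$. Then
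\begin{align*}
\sum_{t-\ell\le j<t}\delta_j(Y)&\le\sH(Y+Z+U_{t-\ell})-\sH(Y+U_{t-\ell})+\sum_{t-\ell\le j<t}\delta_j(Y+Z)\\
&\le\sum_{c\in C'(t_i,t_{i+1})}\{\sH(Y+\zeta_cc)-\sH(Y)\}+O(\ell2^{-\ell/2}),
\end{align*}
by \eqref{kv} and Lemma \ref{mix}(ii). Each term in braces is $\ll I_c(Y)$. Indeed, for a bounded number of reals $x_n\ge0$, the gap in Jensen's inequality for $x\log x$ is comparable to $\sum_n(\sqrt{x_{n+1}}-\sqrt{x_n})^2$, by homogeneity, compactness and Taylor's formula. So both quantities are comparable to $\sum_x(\sqrt{f(x)}-\sqrt{f(x-c)})^2$, where $f$ is the law of $Y$.

There are $\gg2^{3k/4}/k$ values of $i$. As $i$ and the selected interval vary, each $c$ occurs at most twice, and $c\le2^T$. The error terms are negligible, since $\ell\ge L_k^{1/4}$. Hence the left side of \eqref{gain} is $\gg2^{3k/4}k^{-3}\mathfrak d$, which proves the claim.

Now let $V$ contain each element of $C'(0,T)$ independently with probability $x$, and put $\Phi(x):=T-\E\sH(X_V)$. By \eqref{kv}, \eqref{gain} and Jensen's inequality,
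$$-\Phi'(x)=\sum_c\E I_c(X_{V\sm\{c\}})\ge\E\sum_cI_c(X_V)\gg\Phi(x)\{\log\Phi(x)\}^2$$
as long as $\Phi(x)$ exceeds a constant. Since $\int^\infty{\rm d}y/(y\log^2y)$ converges, $\Phi(1)$ is bounded above independently of $T$. So the variable $X_V$ with $V=C'(0,T)$ takes $\gg2^T$ values. These are $\ll2^T$ and lie in $E(0,\infty)+P(C_2)$.
\end{proof}

\section{The contribution of the zero frequency:\\ completion of the proof for the class $\mathcal D$}

Split $C_1$ into two reserves $C_2,C_3$, and take $\eps_1$ from Lemma \ref{density}. Apply Lemma \ref{approx} with a much smaller $\eps$. Let $E$ be obtained from $E_0$ by keeping only the parts $a$ with $[a,3a]\subset\mathcal F$. By Lemma \ref{frost}(ii), $\Delta_{E_0}(L)=o(L)$. Removing a part divides covering numbers by at most $3$, so $\Delta_E(L)\le\eps_1L$ for large $L$. Hence
$$\mathcal S:=E(0,\infty)+P(C_2)$$
has positive upper density.

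Every difference of two elements of $\mathcal S$ is a sum of distinct parts of $\Lambda^*\sm C_3$ with signs $\pm1$. This is clear except for the digit $2$ in case (e). There, a maximal run $3^i,\dots,3^j$ of parts of $E$ contributes a multiple of $3^i$ of modulus less than $3^{j+1}$. Its balanced ternary expansion involves only $3^i,\dots,3^{j+1}$. These parts lie in $(\Lambda'\sm B)\cap\mathcal F$, and different runs use different parts.

Along a suitable sequence of intervals, the density $\gamma(n)$ of $\mathcal S\cap(\mathcal S+n)$ exists for all $n$, and $\gamma(0)>0$. By Herglotz's theorem, $\gamma(n)=\int\e^{2\pi in\xi}\,{\rm d}\nu(\xi)$ for a positive measure $\nu$ on $\R/\Z$, and $\nu(\{0\})\ge\gamma(0)^2$. As in \cite{Gr,Fan}, we average over a thin set. Let $c,c'$ be independent random subset sums of $C_3(0,T)$. Lemma \ref{product}(i) and dominated convergence give
$$\E\gamma(1+c-c')=\int\e^{2\pi i\xi}\prod_{a\in C_3(0,T)}\cos^2(\pi a\xi)\,{\rm d}\nu(\xi)\to\nu(\{0\})>0\qquad(T\to\infty).$$
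So $\Lambda^*$ has two finite subsets whose sums differ by $1$.

If finitely many parts are deleted, $C_3$ remains a reserve, and $\mathcal S$ is covered by finitely many translates of the new set. The argument can therefore be repeated $L_0$ times with disjoint parts. We obtain a finite $F\subset\Lambda^*$ such that $P(F)$ contains all the integers of some interval $[y,y+L_0]$. For large $n$, Lemma \ref{approx}(ii) gives $n-y\in P(\Lambda\sm F)+[0,L_0]$. Hence $n\in P(\Lambda)$, and $\Lambda$ is complete for every $D\in\mathcal D$.

\section{Examples}\label{examples}

We now identify the sets to which this applies, and thereby finish the proof of Theorem \ref{main}. Throughout, $D\in\mathcal C$.

The function $\phi(x):=\log2/\log(1+1/x)$, with $\phi(0):=0$, is increasing and concave, being proportional to the logarithmic mean of $x$ and $x+1$. The quantity $\sigma(D)$ is the sum of $\phi$ over the weights $1/(d-1)$. Arrange the weights in decreasing order, and reduce the last ones until a prescribed total is reached. If the resulting list is majorized by $(x_1,\dots,x_m)$, then Karamata's inequality gives $\sigma\ge\sum_i\phi(x_i)$.

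\subsection{Sets containing $2$}
All positive multiples of $2^{k_0}$ are sums of distinct powers of $2$ from $\Lambda$. By (a) there is an odd base, and infinitely many of its powers are $\equiv1\pmod{2^{k_0}}$. So $\Lambda$ is complete.

\subsection{Sets with least element $3$}
We consider the weights of $D\sm\{3\}$, reduced to the total $\frac12$, or to $0.59$ in the last line. In the second line, $8$ and $9$ are excluded by (b).
$$\begin{array}{lll}
\text{hypothesis}&\text{majorizing list}&\sigma(D\sm\{3\})\\[2pt]
4\notin D&(1/4,\ 1/5,\ 1/20)&>1.04\\
4\in D\text{ and }5,6,7\notin D&(1/3,\ 1/9,\ 1/18)&>1.03\\
\alpha(D)\ge1.09&(1/3,\ 1/4,\ 1/150)&>1.06
\end{array}$$
Thus (e) holds in each case. This covers, for instance, $\{3,5,6,7\}$, $\{3,4,10,11\}$ and $\{3,5,6,20\}$. The last set has $\alpha(D)=381/380$.

\subsection{Sets with least element at least $4$}
We reduce the weights of $D$ to the total $1$, or to $1.09$ in the second line. In the first line we use that $4$ and $8$ cannot both belong to $D$.
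$$\begin{array}{lll}
\text{hypothesis}&\text{majorizing list}&\sigma(D)\\[2pt]
\{4,5,6\}\not\subset D&(1/3,\ 1/4,\ 1/6,\ 1/8,\ 1/9,\ 1/72)&>2.06\\
\alpha(D)\ge1.09&(1/3,\ 1/4,\ 1/5,\ 1/6,\ 7/50)&>2.004
\end{array}$$
Thus (d) holds. An instance is $\{5,6,\dots,11\}$. The proof of Theorem \ref{main} is complete.

\subsection{The remaining sets}
For $D=\{3,4,5\}$ we have $\sigma(D\sm\{3\})=0.93\ldots$, so too few parts remain to form both $B$ and $E_0$. When $\alpha(D)=1$, Lemma \ref{reserve} fails at the scales where powers of all the bases nearly coincide. Our argument does not settle these cases.

\end{document}
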